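\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Occupancy Fraction of Regular Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Jenssen, Perkins, and Roberts (2017) proved that the hard-core model on a vertex-transitive $d$-regular bipartite graph has a larger occupancy fraction than on the infinite $d$-regular tree, at every fugacity up to the uniqueness threshold
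\[\lambda_c(d)=\frac{(d-1)^{d-1}}{(d-2)^d}.\]
They left open whether vertex transitivity is needed. We show that it is not: the inequality holds for every $d$-regular bipartite graph. The bound is best possible, and it is approached exactly by the sequences of graphs that converge locally to the tree.

We also go beyond the threshold. The inequality holds at every fugacity when $d\ge 11$, and at every fugacity above an absolute constant for all $d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\begin{definition}\label{def:hard-core}
Let $G$ be a finite simple graph on $n$ vertices and let $\lambda>0$. The \emph{hard-core model} on $G$ at \emph{fugacity} $\lambda$ is the random independent set $I$ with
\[\P(I=J)=\frac{\lambda^{|J|}}{Z_G(\lambda)},\qquad Z_G(\lambda)=\sum_{J\text{ independent}}\lambda^{|J|}.\]
The \emph{occupancy fraction} of $G$ is $\alpha_G(\lambda)=\mathbb{E}|I|/n$.
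\end{definition}

The occupancy fraction is the derivative of $\frac1n\log Z_G(\lambda)$ with respect to $\log\lambda$, so an extremal theorem for it is stronger than the corresponding theorem for $Z_G$. Davies, Jenssen, Perkins, and Roberts \cite{DJPR} proved that $K_{d,d}$ maximizes it among $d$-regular graphs, strengthening theorems of Kahn \cite{Kahn} and Zhao \cite{Zhao}. Among bipartite graphs, the natural candidate at the other extreme is the infinite $d$-regular tree.

\begin{definition}\label{def:tree}
For $d\ge 3$ and $\lambda>0$, let $\alpha_d(\lambda)$ be the unique $\alpha\in\left(0,\frac12\right)$ satisfying
\begin{equation}\label{eq:tree}
\lambda=\frac{\alpha(1-\alpha)^{d-1}}{(1-2\alpha)^d}=\omega(1-\omega)^{-d},\qquad\text{where }\omega=\frac{\alpha}{1-\alpha}.
\end{equation}
The \emph{uniqueness threshold} is $\lambda_c(d)=(d-1)^{d-1}/(d-2)^d$.
\end{definition}

The function $\alpha_d$ is increasing, and $\lambda\le\lambda_c(d)$ if and only if $\alpha_d(\lambda)\le\frac1d$. The number $\alpha_d(\lambda)$ is the probability that a given vertex is occupied in the translation-invariant hard-core measure on the infinite $d$-regular tree. For $\lambda\le\lambda_c(d)$ this is the only Gibbs measure on the tree \cite{Kelly}.

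It is shown in \cite{DJPR} that $\alpha_G(\lambda)>\alpha_d(\lambda)$ for $\lambda\le\lambda_c(d)$ if $G$ is $d$-regular, bipartite, and \emph{vertex-transitive}. The authors caution that this may fail without transitivity, and refer to related phenomena for matchings found by Csikv\'ari \cite{Csikvari}. This leaves the following question.

\begin{question}\label{q:main}
Is $\alpha_G(\lambda)>\alpha_d(\lambda)$ for every $d$-regular bipartite graph $G$ and every $\lambda\le\lambda_c(d)$?
\end{question}

The integrated inequality
\begin{equation}\label{eq:ruozzi}
\frac1n\log Z_G(\lambda)\ge\int_0^\lambda\frac{\alpha_d(t)}{t}\,dt
\end{equation}
does hold for all $d$-regular bipartite graphs, by a theorem of Ruozzi \cite{Ruozzi}, but it does not control the derivative. Lower bounds on $\alpha_G(\lambda)$ that need no symmetry were found by Davies, Jenssen, Perkins, and Roberts \cite{DJPR2} for triangle-free graphs, and by Perarnau and Perkins \cite{PP} for cubic triangle-free graphs. These bounds allow odd cycles and do not reach $\alpha_d(\lambda)$.

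We answer Question~\ref{q:main} positively, with a gain for short cycles. Let $\kappa_\ell(G)$ be the fraction of the vertices of $G$ that lie on a cycle of length at most $\ell$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $d\ge 3$ and $0<\lambda\le\lambda_c(d)$. Every $d$-regular bipartite graph $G$ satisfies
\[\alpha_G(\lambda)>\alpha_d(\lambda).\]
More precisely, for each $\ell$ there is a constant $c=c(d,\lambda,\ell)>0$ such that $\alpha_G(\lambda)\ge\alpha_d(\lambda)+c\,\kappa_\ell(G)$.
\end{restatable}

Regular bipartite graphs of arbitrarily large girth exist, so the next statement shows that the bound cannot be raised.

\begin{corollary}\label{cor:extremal}
Let $d\ge3$ and $0<\lambda\le\lambda_c(d)$, and let $(G_k)$ be a sequence of $d$-regular bipartite graphs. Then $\alpha_{G_k}(\lambda)\to\alpha_d(\lambda)$ if and only if $\kappa_\ell(G_k)\to0$ for every $\ell$.
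\end{corollary}

The proof of Theorem~\ref{thm:main} starts from the correlation inequality used in \cite{DJPR}, which relates the occupation probability of a vertex to those of its neighbors. In a transitive graph these probabilities are all equal, and the inequality can simply be solved. In general, one strongly occupied neighbor suppresses a vertex more than several moderately occupied neighbors with the same total, so plain averaging goes the wrong way. We instead multiply the inequality at each vertex by a weight that depends on the occupation probability of that vertex. With the right weight, the sum can be estimated one edge at a time.

Combining this argument with two entropy estimates, we also obtain the inequality above the threshold, apart from a bounded range of parameters.

\begin{restatable}{theorem}{thmbeyond}\label{thm:beyond}
Let $d\ge3$ and $\lambda>0$. If $d\ge 11$ or $\lambda\ge 2\cdot 10^7$, then every $d$-regular bipartite graph $G$ satisfies $\alpha_G(\lambda)>\alpha_d(\lambda)$.
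\end{restatable}

In particular, for $d\ge 11$ the difference between the two sides of \eqref{eq:ruozzi} is strictly increasing on all of $(0,\infty)$.

Section~\ref{sec:local} collects the local identities and inequalities that we need. Theorem~\ref{thm:main} and Corollary~\ref{cor:extremal} are proved in Section~\ref{sec:bound}, and Theorem~\ref{thm:beyond} is proved in Section~\ref{sec:beyond}, with its numerical checks in Appendix~\ref{app:calc}. Section~\ref{sec:concluding} describes what remains open. All logarithms are natural.

\section{Local Description of the Hard-Core Model}\label{sec:local}

\subsection{Vertex and Edge Probabilities}
From now on $G$ is a $d$-regular bipartite graph with $n$ vertices and edge set $E$. Its sides $A$ and $B$ each have $n/2$ vertices. We write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$.

\begin{definition}
For a vertex $v$ and an edge $uv$, put
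\[p_v=\P(v\in I),\qquad \eps_{uv}=1-p_u-p_v,\qquad \gamma=\frac{\lambda}{1+\lambda}.\]
An edge is \emph{empty} if neither of its ends is in $I$. Thus $\eps_{uv}$ is the probability that $uv$ is empty.
\end{definition}

\begin{proposition}\label{prop:local}
For every vertex $v$ and every edge $uv$, the following hold.
\begin{enumerate}
\item[(a)] $\P(I\cap N[v]=\varnothing)=p_v/\lambda$ and $\P(I\cap N(v)=\varnothing)=p_v/\gamma$. In particular, $0<p_v\le\gamma$.
\item[(b)] $(1+\lambda)\eps_{uv}\ge 1-p_v$ and $(1+2\lambda)\eps_{uv}\ge1$.
\item[(c)] $\sum_{e\in E}\eps_e=\frac{dn}{2}\bigl(1-2\alpha_G(\lambda)\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Adding $v$ is a bijection from the independent sets that avoid $N[v]$ to those that contain $v$, and it multiplies weights by $\lambda$. This gives (a).

If $I$ avoids $N[u]$ then $uv$ is empty. Hence $\lambda\eps_{uv}\ge p_u=1-p_v-\eps_{uv}$, which is the first inequality in (b). Adding $\lambda\eps_{uv}\ge p_u$ and $\lambda\eps_{uv}\ge p_v$ gives the second. Part (c) follows from regularity.
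\end{proof}

\subsection{Correlation Inequalities}
Vertices on the same side of a bipartite graph are positively correlated. This is a standard consequence of the FKG inequality \cite{FKG}. We need a quantitative form, which we prove by exchanging disagreement components, an idea that goes back at least to van den Berg and Steif \cite{BS}. Put
\[\zeta=\gamma(1+\lambda)^{-d}\in(0,1).\]

\begin{lemma}\label{lem:swap}
Consider the hard-core model on a bipartite graph $H$ of maximum degree at most $d$. Let $S$ and $T$ be disjoint subsets of one side, and let $E_S$ be the event $I\cap S=\varnothing$. Then
\[\P(E_{S\cup T})\ge\P(E_S)\P(E_T).\]
If $S=\{u\}$ and $T=\{u'\}$ are joined by a path with at most $\ell$ vertices, then the left side exceeds the right side by at least $\zeta^\ell$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be independent samples. Define $\Phi(I,J)$ by exchanging $I$ and $J$ on every component of $H[I\triangle J]$ that meets $S$. This is a measure-preserving involution on pairs of independent sets, and it does not change $I\triangle J$. Let
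\[\mathcal{A}=\{I\cap S=\varnothing,\ J\cap T=\varnothing\},\qquad\mathcal{B}=\{J\cap(S\cup T)=\varnothing\}.\]

Suppose that $(I,J)\in\mathcal{A}$. A path in $H[I\triangle J]$ alternates between $I$ and $J$, and also between the two sides of $H$. So in a component that meets $S$, all vertices on the side of $S$ belong to $J$, and the component misses $T$. It follows that $\Phi(I,J)\in\mathcal{B}$ and that no component meets both $S$ and $T$. Since $\P(\mathcal A)=\P(E_S)\P(E_T)$ and $\P(\mathcal B)=\P(E_{S\cup T})$, we obtain
\[\P(E_{S\cup T})-\P(E_S)\P(E_T)\ge\P(\mathcal{B}\text{ holds and some component meets both }S\text{ and }T)\ge0.\]

In the second statement, the last event holds whenever $I$ contains the vertices of the path on the side of $u$ and $J$ contains its other vertices. An independent set $U$ is contained in a sample with probability at least
\[\lambda^{|U|}(1+\lambda)^{-(d+1)|U|}=\zeta^{|U|},\]
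because deleting a vertex decreases the partition function by a factor of at most $1+\lambda$. Hence the event has probability at least $\zeta^\ell$.
\end{proof}

The inequality $\eta_v\ge0$ in the next lemma is the one used in \cite{DJPR}.

\begin{lemma}\label{lem:excess}
For each vertex $v$ of $G$, define $\eta_v$ by
\begin{equation}\label{eq:excess}
\eta_v+\sum_{u\in N(v)}\log\eps_{uv}=\log p_v+(d-1)\log(1-p_v)-\log\lambda.
\end{equation}
Then $\eta_v\ge0$. If $v$ lies on a cycle of length at most $\ell$, then $\eta_v\ge\log(1+\zeta^\ell)$.
\end{lemma}
\begin{proof}
Conditioned on $v\notin I$, the set $I$ is the hard-core model on $G-v$. In that model a neighbor $u$ of $v$ is unoccupied with probability $\eps_{uv}/(1-p_v)$. By Proposition~\ref{prop:local}(a), all of $N(v)$ is unoccupied with probability $p_v/(\lambda(1-p_v))$. Therefore
\[e^{\eta_v}=\frac{\P_{G-v}(E_{N(v)})}{\prod_{u\in N(v)}\P_{G-v}(E_{\{u\}})}.\]
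Applying Lemma~\ref{lem:swap} to the neighbors one at a time shows that this ratio is at least $1$. If $v$ lies on a cycle of length at most $\ell$, begin with its two neighbors on that cycle. The first step then contributes a factor of at least $1+\zeta^\ell$.
\end{proof}

\section{Bounding \texorpdfstring{$\alpha_G(\lambda)$}{the Occupancy Fraction}}\label{sec:bound}
We now turn to Theorem~\ref{thm:main}.

\thmmain*

Write $\alpha=\alpha_d(\lambda)$ and $\sigma=1-2\alpha$. For use in Section~\ref{sec:beyond}, we carry out the proof in a slightly larger range. We say that $(d,\lambda)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\alpha\le\frac1d$, which is the hypothesis of the theorem, or
\item[(ii)] $d\ge 11$ and $\frac1d<\alpha\le\frac{4}{3d}$.
\end{enumerate}
In range (ii) we have $\alpha\le\frac4{33}$ and $\sigma\ge\frac{25}{33}$. We also have $\lambda<0.71$, as checked in Appendix~\ref{app:admissible}. Hence
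\begin{equation}\label{eq:small}
1-2p_v\ge1-2\gamma>0.169\qquad\text{for every vertex $v$, in range (ii).}
\end{equation}

\begin{proposition}\label{prop:admissible}
The conclusions of Theorem~\ref{thm:main} hold for every admissible pair $(d,\lambda)$.
\end{proposition}

Fix an admissible pair. We measure vertices and edges against the tree by setting
\[x_v=\frac{2(\alpha-p_v)}{\sigma}=\frac{1-2p_v}{\sigma}-1,\qquad z_{uv}=\frac{\eps_{uv}}{\sigma}=1+\frac{x_u+x_v}{2}.\]
Our goal is to show that $\sum_vx_v<0$. Note that $z_{uv}>0$, and that $x_v<2$ because $\alpha\le\frac13$. Note also that $x_v\ge-1$ if and only if $p_v\le\frac12$.

We use the following weight $w$ and error term $q$:
\[w(x)=\begin{cases}0,&x\le-1,\\ \sqrt{1+x},&-1\le x\le0,\\ 1+x/2,&x\ge0,\end{cases}
\qquad\qquad
q(x)=\begin{cases}0,&x\le0,\\ w(x)\,x^2/16,&x\ge0.\end{cases}\]
The function $w$ is concave on $[-1,\infty)$, and $x(w(x)-1)\ge0$ for all $x$.

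\begin{lemma}[Vertex Lemma]\label{lem:vertex}
There is a constant $\beta=\beta(d,\lambda)<1$ such that every vertex $v$ satisfies
\[\frac{w(x_v)}{d}\Bigl(\eta_v+\sum_{u\in N(v)}\log z_{uv}\Bigr)\le\beta x_v-q(x_v).\]
\end{lemma}
\begin{proof}
Write $p=p_v$, $x=x_v$, and $w=w(x_v)$. Define
\begin{align*}
K&=\alpha\log\frac{\alpha}{p}+(1-\alpha)\log\frac{1-\alpha}{1-p}=\int_\alpha^p\frac{t-\alpha}{t(1-t)}\,dt,\\
L&=\log\frac p\alpha-\log\frac{1-p}{1-\alpha}=\int_\alpha^p\frac{dt}{t(1-t)}.
\end{align*}
By \eqref{eq:tree} we have $d\log\sigma=\log\alpha+(d-1)\log(1-\alpha)-\log\lambda$. Subtracting this from \eqref{eq:excess} and dividing by $d$ gives
\begin{equation}\label{eq:KL}
\frac1d\Bigl(\eta_v+\sum_{u\in N(v)}\log z_{uv}\Bigr)=-K-\Bigl(\alpha-\frac1d\Bigr)L.
\end{equation}

We first estimate $K$. We always have $t(1-t)\le\frac14$, and $t(1-t)\le\alpha(1-\alpha)$ when $t\le\alpha$. Since $\alpha\le\frac13$, it follows that
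\begin{equation}\label{eq:K}
K\ge\frac{\sigma^2x^2}{2}\quad\text{always},\qquad K\ge\frac{\sigma^2x^2}{8\alpha(1-\alpha)}\ge\frac{x^2}{16}\quad\text{if }x\ge0.
\end{equation}
In particular, $wK\ge q(x)$.

Next put $\nu=\frac{\sigma}{2\alpha(1-\alpha)}$, so that $\nu x=\frac{\alpha-p}{\alpha(1-\alpha)}$. Then
\[-(L+\nu x)=\int_\alpha^p\frac{t-\alpha}{t(1-t)}\cdot\frac{1-\alpha-t}{\alpha(1-\alpha)}\,dt.\]
If $p\le\frac12$, the second factor in the integrand lies in $[0,1/\alpha]$, and so $0\le-(L+\nu x)\le K/\alpha$. If $p>\frac12$, then $w=0$. In either case the quantity
\[D=-(wL+\nu x)=-w(L+\nu x)+\nu x(w-1)\]
satisfies
\begin{equation}\label{eq:D}
0\le D\le\frac{wK}{\alpha}+\nu x(w-1).
\end{equation}

Let $\beta=(\alpha-\frac1d)\nu$. Then $w$ times the right side of \eqref{eq:KL} equals $\beta x-Q$, where
\[Q=wK-\Bigl(\alpha-\frac1d\Bigr)D.\]
It remains to prove that $\beta<1$ and $Q\ge q(x)$.

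In range (i) we have $\beta\le0$ and $Q\ge wK\ge q(x)$.

In range (ii) we have $\alpha-\frac1d\le\frac\alpha4$, so $\beta\le\frac{\sigma}{8(1-\alpha)}\le\frac18$. By \eqref{eq:K} and \eqref{eq:D},
\[Q\ge\frac38\sigma^2wx^2-\frac{\sigma}{8(1-\alpha)}\,x(w-1).\]
If $x\ge0$, then $x(w-1)=\frac{x^2}{2}\le\frac{wx^2}{2}$. As $\sigma^2\ge\frac13$, we get $Q\ge\left(\frac38\sigma^2-\frac1{16}\right)wx^2\ge q(x)$.

If $x<0$, then \eqref{eq:small} gives $x>-1$ and $w=\sqrt{(1-2p)/\sigma}>0.41$. Also $x(w-1)=\frac{x^2}{1+w}$. So $Q\ge0=q(x)$ follows from
\[3\sigma(1-\alpha)\,w(1+w)>3\cdot\frac{25}{33}\cdot\frac{29}{33}\cdot0.41\cdot1.41>1.\qedhere\]
\end{proof}

Vertices with $p_v>\frac12$ have weight zero. The next lemma limits the effect that they can have on their neighbors.

\begin{lemma}\label{lem:feasible}
Let $uv$ be an edge with $x_u\le x_v$. Then $x_u\ge-1$ or $z_{uv}\ge(x_v+4)/10$.
\end{lemma}
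\begin{proof}
In range (ii) the first alternative holds by \eqref{eq:small}. In range (i), put $k=1/\sigma\in(1,3]$. By \eqref{eq:tree} and $\alpha\le\frac1d$,
\[\lambda=\frac\alpha\sigma\Bigl(\frac{1-\alpha}{1-2\alpha}\Bigr)^{d-1}\le\frac{k-1}{2}\Bigl(\frac{d-1}{d-2}\Bigr)^{d-1}\le2(k-1).\]
Multiplying the first inequality of Proposition~\ref{prop:local}(b) by $2k$ gives $(2+2\lambda)z_{uv}\ge k+1+x_v$. We have $x_v>-1$, because $x_v\ge x_u$ and $z_{uv}>0$. Hence
\[z_{uv}\ge\frac{k+1+x_v}{4k-2}=\frac14+\frac{x_v+3/2}{4k-2}\ge\frac14+\frac{x_v+3/2}{10}=\frac{x_v+4}{10}.\qedhere\]
\end{proof}

The remaining ingredient is an inequality that involves neither $d$ nor $\lambda$.

\begin{lemma}[Edge Lemma]\label{lem:edge}
Let $y\le x\le2$ be real numbers with $z=1+\frac{x+y}{2}>0$. Suppose that $y\ge-1$ or $z\ge\frac{x+4}{10}$. Then
\[\bigl(w(x)+w(y)\bigr)\log z+q(x)+q(y)\ge x+y.\]
\end{lemma}
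\begin{proof}
The right side equals $2(z-1)$. We discard the nonnegative term $q(y)$ and use the standard bounds
\begin{equation}\label{eq:log}
(1+z)\log z\ge2(z-1)\quad(z\ge1),\qquad\qquad\sqrt z\,\log z\ge z-1\quad(0<z\le1).
\end{equation}

\begin{case}
$z\ge1$.
\end{case}
Here $x\ge0$. If $y\ge0$, then $w(x)+w(y)=1+z$ and \eqref{eq:log} finishes the proof. Otherwise let $Y=-y\in(0,x]$. We have
\[1+\frac y2-w(y)\le\frac{Y^2}{2}.\]
Indeed, the left side is $\frac12(1-\sqrt{1-Y})^2$ when $Y\le1$, and it is at most $\frac12$ when $Y>1$. So $w(x)+w(y)\ge1+z-\frac{Y^2}2$. Since $0\le\log z\le z-1=\frac{x-Y}{2}$, we obtain
\[\bigl(w(x)+w(y)\bigr)\log z\ge2(z-1)-\frac{Y^2(x-Y)}{4}\ge2(z-1)-\frac{x^3}{27}.\]
Finally, $x\le 2$ gives $w(x)\ge x$, so that $q(x)\ge\frac{x^3}{16}\ge\frac{x^3}{27}$.

\begin{case}
$z<1$ and $y\ge-1$.
\end{case}
By concavity, $w(x)+w(y)\le2w(z-1)=2\sqrt z$. As $\log z<0$, the claim follows from \eqref{eq:log}.

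\begin{case}\label{case:heavy}
$z<1$ and $y<-1$.
\end{case}
Now $w(y)=0$ and $z\ge\frac{x+4}{10}$. We have $x>-1$ because $z>0$, and hence $z>\frac3{10}$. If $x\le0$, then $w(x)\le1\le2\sqrt z$ and we conclude as in the previous case.

Suppose that $0<x\le2$. For fixed $x$, the function $z\mapsto w(x)\log z+q(x)-2(z-1)$ is concave, and it is nonnegative at $z=1$. It is therefore enough to check it at $z=\frac{x+4}{10}$. After dividing by $w(x)$ and writing $x=1+t$ with $|t|\le1$, we must show that
\[\Psi=\log\frac{5+t}{10}+\frac{(1+t)^2}{16}+\frac{2(5-t)}{5(3+t)}\ge0.\]
The first term is at least
\[-\log2+\frac{t}{5+t}\ge-\log2+\frac t5-\frac{t^2}{20}.\]
The third term is convex in $t$, so it is at least its tangent $\frac23-\frac{16t}{45}$ at $t=0$. Therefore
\[\Psi\ge\Bigl(\frac{35}{48}-\log2\Bigr)-\frac{11}{360}\,t+\frac{t^2}{80}>0.036-0.031>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible} and Theorem~\ref{thm:main}]
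By Lemma~\ref{lem:feasible}, the Edge Lemma applies to every edge of $G$. Each vertex lies on $d$ edges, so
\[\sum_v\frac{w(x_v)}{d}\sum_{u\in N(v)}\log z_{uv}=\frac1d\sum_{uv\in E}\bigl(w(x_u)+w(x_v)\bigr)\log z_{uv}\ge\sum_v\bigl(x_v-q(x_v)\bigr).\]
Compare this with the sum of the Vertex Lemma over all vertices. The terms $q(x_v)$ cancel, and we are left with
\[(1-\beta)\sum_vx_v\le-\frac1d\sum_vw(x_v)\eta_v.\]
Since $\sum_vx_v=\frac{2n}{\sigma}\bigl(\alpha-\alpha_G(\lambda)\bigr)$, this says that
\begin{equation}\label{eq:gain}
\alpha_G(\lambda)-\alpha\ge\frac{\sigma}{2d(1-\beta)}\cdot\frac1n\sum_vw(x_v)\eta_v.
\end{equation}
Every term on the right is nonnegative by Lemma~\ref{lem:excess}.

Call a vertex $v$ \emph{good} if it lies on a cycle of length at most $\ell$ and $w(x_v)\ge(1+2\lambda)^{-1/2}$. By Proposition~\ref{prop:local}(b), each edge $e$ has an end $v$ with $1-2p_v\ge\eps_e\ge(1+2\lambda)^{-1}$. For this end $1+x_v\ge(1+2\lambda)^{-1}$, so $w(x_v)\ge(1+2\lambda)^{-1/2}$. Hence every vertex on a cycle of length at most $\ell$ is good or has a good neighbor, and there are at least $\kappa_\ell(G)\,n/(d+1)$ good vertices. By \eqref{eq:gain} and Lemma~\ref{lem:excess}, we may take
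\[c=\frac{\sigma\log(1+\zeta^\ell)}{2d(d+1)(1-\beta)\sqrt{1+2\lambda}}.\]
As $G$ contains a cycle, we have $\kappa_n(G)>0$, and the strict inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
If $\alpha_{G_k}(\lambda)\to\alpha_d(\lambda)$, then $\kappa_\ell(G_k)\to0$ for every $\ell$ by Theorem~\ref{thm:main}.

Conversely, suppose that $\kappa_\ell(G_k)\to0$ for every $\ell$. For each fixed $r$, the ball of radius $r$ is then a tree around all but a vanishing fraction of the vertices. The hard-core Gibbs measure on the infinite $d$-regular tree is unique for $\lambda\le\lambda_c(d)$ \cite{Kelly}. So the occupation probability at the center of such a ball tends to $\alpha_d(\lambda)$ as $r\to\infty$, uniformly over the configuration on its boundary. Averaging over boundary configurations and over vertices gives $\alpha_{G_k}(\lambda)\to\alpha_d(\lambda)$.
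\end{proof}

\section{Beyond the Uniqueness Threshold}\label{sec:beyond}
For larger fugacities we compare upper and lower bounds on the Shannon entropy of $I$, which is
\begin{equation}\label{eq:entropy}
H(I)=\log Z_G(\lambda)-n\alpha_G(\lambda)\log\lambda.
\end{equation}
Write $h(t)=-t\log t-(1-t)\log(1-t)$. The first estimate reveals one side of the graph before the other, as in Kahn's entropy method \cite{Kahn}. It is a weighted relative of the bound of Linial and Saks \cite{LS} for order ideals.

\begin{lemma}\label{lem:sides}
For every $\lambda>0$ we have $\alpha_G(\lambda)>0.317\,\gamma$.
\end{lemma}
\begin{proof}
Write $\alpha_G(\lambda)=s\gamma$, where $0<s\le1$, and put $b=\log(1+\lambda)=-\log(1-\gamma)$. Given $I\cap A$, the vertices of $B$ with no neighbor in $I$ are occupied independently with probability $\gamma$. By Proposition~\ref{prop:local}(a),
\[H(I)\le\sum_{v\in A}h(p_v)+\sum_{v\in B}\frac{p_v}{\gamma}\,h(\gamma).\]
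Average this with the same bound for $A$ and $B$ exchanged. By concavity of $h$ we get $H(I)\le\frac n2\bigl(h(s\gamma)+s\,h(\gamma)\bigr)$.

Every subset of $A$ is independent, so $\log Z_G(\lambda)\ge\frac n2b$. Using \eqref{eq:entropy} and $h(\gamma)=b-\gamma\log\lambda$, we obtain
\[b-h(s\gamma)-s\gamma\log\lambda\le sb.\]
The left side equals $s\gamma\log s+(1-s\gamma)\bigl(b+\log(1-s\gamma)\bigr)$. Expanding in powers of $\gamma$, it is
\[(1-s+s\log s)\,b+\sum_{j\ge2}\frac{s\gamma^j}{j}\Bigl(\log\frac1s-\frac{1-s^{j-1}}{j-1}\Bigr).\]
Each term of the series is nonnegative, since $1-s^m\le m\log\frac1s$. Therefore $s(2-\log s)\ge1$. The function $s(2-\log s)$ increases on $(0,1]$ and is less than $0.999$ at $s=0.317$.
\end{proof}

When $\lambda$ is large, few edges are empty. The second estimate describes $I$ by listing the empty edges of a spanning tree.

\begin{lemma}\label{lem:spanning}
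Let $\lambda>1$ and $\theta=\lambda^{-1/d}$. Then
\begin{equation}\label{eq:crude}
1-2\alpha_G(\lambda)<\frac{2\log2}{\log\lambda}.
\end{equation}
If moreover $e\theta\le1$, then
\begin{equation}\label{eq:fine}
1-2\alpha_G(\lambda)<\theta\Bigl(\frac{e}{d^2}+\frac{2e}{d}(e\theta)^{d/2-1}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The occupancy fraction of $G$ is a weighted average of those of its components, so we may assume that $G$ is connected. Put $M=\sum_{f\in E}\eps_f$. Both $A$ and $B$ are independent, so $Z_G(\lambda)>2\lambda^{n/2}$. By \eqref{eq:entropy} and Proposition~\ref{prop:local}(c),
\begin{equation}\label{eq:lowerH}
H(I)>\log2+\frac n2\bigl(1-2\alpha_G(\lambda)\bigr)\log\lambda=\log2+M\log\frac1\theta.
\end{equation}
Since $H(I)\le n\log2$, this gives \eqref{eq:crude}.

Let $T$ be a minimum spanning tree of $G$ for the weights $\eps_f$. The state of one vertex and the set of empty edges of $T$ together determine $I$. Hence $H(I)\le\log2+\sum_{f\in T}h(\eps_f)$, and \eqref{eq:lowerH} yields
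\begin{equation}\label{eq:treeH}
M\log\frac1\theta<\sum_{f\in T}h(\eps_f).
\end{equation}
Let $T_1$ consist of the $N=\lfloor n/(2d)\rfloor$ heaviest edges of $T$, and let $T_2=T\setminus T_1$. We claim that
\begin{equation}\label{eq:layers}
M\ge\sum_{f\in T_1}\eps_f+\frac d2\sum_{f\in T_2}\eps_f.
\end{equation}

To prove this, consider a nonempty proper set of vertices with $a$ vertices in $A$ and $a'$ in $B$. If $a\ne a'$, at least $d|a-a'|\ge d$ edges leave it. If $a=a'$, the number of edges leaving it is even and positive, and it is at least $2a(d-a)\ge d$ when $a<d$. So at least $2$ edges leave any such set, and at least $d$ edges leave it if it has fewer than $2d$ vertices.

Now fix $t\ge0$, and suppose that exactly $j\ge1$ edges of $T$ have weight greater than $t$. By minimality of $T$, the edges of $G$ of weight at most $t$ form a spanning subgraph with $j+1$ components. At most $N$ of these components have $2d$ or more vertices. Counting the edges that leave components, we find that at least
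\[\min\{j,N\}+\frac d2\max\{j-N,0\}\]
edges of $G$ have weight greater than $t$. This is also true when $j=0$. Integrating over $t$ proves \eqref{eq:layers}.

For every $r>0$ we have $h(\eps)\le\eps\log\frac e\eps\le\eps\log\frac1r+r$. Let $\rho=e\theta\le1$. Apply this bound with $r=\rho$ on $T_1$ and with $r=\rho^{d/2}$ on $T_2$. By \eqref{eq:treeH} and \eqref{eq:layers},
\[M\log\frac1\theta<M\log\frac1\rho+\frac{n\rho}{2d}+n\rho^{d/2}.\]
Thus $M<\frac{n\rho}{2d}+n\rho^{d/2}$, which is \eqref{eq:fine} by Proposition~\ref{prop:local}(c).
\end{proof}

\thmbeyond*
\begin{proof}
As before, let $\alpha=\alpha_d(\lambda)$, $\omega=\frac\alpha{1-\alpha}$, and $\theta=\lambda^{-1/d}$. The function $t(1-t)^{d-1}$ decreases on $\left[\frac1d,\frac12\right]$. So when $\lambda\ge\lambda_c(d)$, equation \eqref{eq:tree} gives
\[1-2\alpha=\theta\bigl(\alpha(1-\alpha)^{d-1}\bigr)^{1/d}>\frac\theta2.\]
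For such $\lambda$ it is therefore enough to prove that
\begin{equation}\label{eq:target}
1-2\alpha_G(\lambda)<\frac\theta2.
\end{equation}

Suppose first that $d\ge11$. If $\alpha\le\frac4{3d}$, then Proposition~\ref{prop:admissible} applies. If $\frac4{3d}<\alpha\le0.31$, then by \eqref{eq:tree} and Appendix~\ref{app:middle},
\[\frac\alpha\gamma=\alpha+(1-\alpha)(1-\omega)^d<0.317,\]
and Lemma~\ref{lem:sides} applies. If $\alpha>0.31$, then $\lambda>\frac{31}{69}\left(\frac{69}{38}\right)^{11}>256$, and we verify \eqref{eq:target} according to the size of $\theta$.
\begin{itemize}
\item If $\theta>\frac12$, then \eqref{eq:crude} gives $1-2\alpha_G(\lambda)<\frac14<\frac\theta2$.
\item If $0.3\le\theta\le\frac12$, then $\theta\log\lambda=d\theta\log\frac1\theta\ge11\cdot0.34>4\log2$, so \eqref{eq:crude} suffices again.
\item If $\theta<0.3$, then $e\theta<0.82$. The expression in parentheses in \eqref{eq:fine} is less than $0.023+0.495\cdot0.82<\frac12$.
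\end{itemize}

Finally, suppose that $3\le d\le10$ and $\lambda\ge2\cdot10^7$. Appendix~\ref{app:large} shows that $e\theta\le1$ and that the expression in parentheses in \eqref{eq:fine} is less than $\frac12$. This proves \eqref{eq:target}.
\end{proof}

\section{Further remarks}\label{sec:concluding}

\subsection{The Remaining Range}
Theorems~\ref{thm:main} and~\ref{thm:beyond} together leave only
\[3\le d\le10,\qquad\lambda_c(d)<\lambda<2\cdot10^7.\]
We have not proved the inequality throughout this range, and we have not tried to optimize the constants $11$ and $2\cdot10^7$. One obstacle is Case~\ref{case:heavy} of the Edge Lemma. Our only control on an edge at a vertex with $p_v>\frac12$ is Proposition~\ref{prop:local}(b), which weakens as $\lambda$ grows.

\subsection{Conjectures and Further Questions}
We expect that the remaining range contains no exceptions.

\begin{conjecture}
For all $d\ge3$ and all $\lambda>0$, every $d$-regular bipartite graph $G$ satisfies $\alpha_G(\lambda)>\alpha_d(\lambda)$.
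\end{conjecture}

Above the threshold, $\alpha_d(\lambda)$ need not be the best possible bound. For fixed $\lambda$ it tends to $0$ as $d\to\infty$, whereas the bound of Lemma~\ref{lem:sides} does not depend on $d$.

\begin{question}
For $\lambda>\lambda_c(d)$, what is the infimum of $\alpha_G(\lambda)$ over $d$-regular bipartite graphs $G$?
\end{question}

The case $\lambda=1$ is related to a problem about posets. Linial and Saks \cite{LS} proved that every finite poset has an element lying in a fraction between $\delta$ and $1-\delta$ of its order ideals, with $\delta\approx0.17$. The order ideals of a poset of height two correspond to the independent sets of its comparability graph. Since $\lambda_c(d)>1$ for $3\le d\le5$, Theorem~\ref{thm:main} gives $\alpha_G(1)>\alpha_5(1)\approx0.19687$ for regular bipartite graphs of these degrees.

\begin{question}
Is $\alpha_G(1)>\alpha_5(1)$ for every regular bipartite graph $G$, regardless of its degree?
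\end{question}

\appendix
\section{Numerical Computations}\label{app:calc}
We keep the notation $\alpha=\alpha_d(\lambda)$, $\omega=\frac{\alpha}{1-\alpha}$, and $\theta=\lambda^{-1/d}$.

\subsection{The Admissible Range}\label{app:admissible}
Let $d\ge11$ and $\alpha\le\frac4{3d}$. Then $\omega\le\frac4{3d-4}$, so by \eqref{eq:tree},
\[\lambda\le\frac4{3d-4}\Bigl(\frac{3d-4}{3d-8}\Bigr)^d.\]
The first factor decreases with $d$. So does the second, because its logarithmic derivative is
\[\log\Bigl(1+\frac4{3d-8}\Bigr)-\frac{12d}{(3d-4)(3d-8)}\le\frac{4}{3d-8}\Bigl(1-\frac{3d}{3d-4}\Bigr)<0.\]
Hence $\lambda\le\frac4{29}\left(\frac{29}{25}\right)^{11}<0.71$, and $1-2\gamma>\frac{0.29}{1.71}>0.169$.

\subsection{The Middle Range}\label{app:middle}
Let $d\ge11$ and $\frac4{3d}<\alpha\le0.31$, and put $F=\alpha+(1-\alpha)(1-\omega)^d$. We show that $F<0.317$.

If $\alpha\le\frac4{33}$, then $(1-\omega)^d\le e^{-d\omega}$ gives
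\[F\le\alpha+(1-\alpha)\exp\Bigl(-\frac{4}{3(1-\alpha)}\Bigr).\]
If $\alpha\ge\frac4{33}$, then $d\ge11$ gives
\[F\le\alpha+(1-\alpha)\Bigl(\frac{1-2\alpha}{1-\alpha}\Bigr)^{11}.\]
Both right sides are convex in $\alpha$, since $(a,b)\mapsto b\,\varphi(a/b)$ is convex on $b>0$ whenever $\varphi$ is convex. So it is enough to evaluate them at the endpoints.
\begin{itemize}
\item The first is less than $0.264$ at $\alpha=0$ and less than $0.315$ at $\alpha=\frac4{33}$.
\item The second is less than $0.294$ at $\alpha=\frac4{33}$ and less than $0.312$ at $\alpha=0.31$.
\end{itemize}

\subsection{Large Fugacities}\label{app:large}
Let $3\le d\le10$ and $\lambda\ge2\cdot10^7$. The following table gives upper bounds for the terms in \eqref{eq:fine}. In each row the last entry is less than $\frac12$.
\[
\begin{array}{c|c|c|c|c}
d & e\theta & e/d^2 & \frac{2e}{d}(e\theta)^{d/2-1} & \text{sum}\\ \hline
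3 & 0.0101 & 0.303 & 0.183 & 0.486\\
4,5 & 0.095 & 0.170 & 0.130 & 0.300\\
6,\ldots,10 & 0.51 & 0.076 & 0.236 & 0.312
\end{array}
\]

\end{document}
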